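\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\hC}{\widehat{\mathcal{C}_\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Capillary Blaschke--Santal\'o Inequality]
{A Short Proof of the Capillary Blaschke--Santal\'o Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the capillary Blaschke--Santal\'o inequality of
Cabezas-Moreno, Hu and Ivaki for unconditional bodies and
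$\theta\in(0,\frac{\pi}{2})$, including its equality cases. It consists of
completing one square and applying the Pr\'ekopa--Leindler inequality, whose
own equality cases are not needed. The same square also yields the
conjectured inequality for all even bodies.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $\theta\in(0,\frac{\pi}{2})$, and put $c=\cos\theta>0$.
Points of $\bbR^n$ are written as $x=(x',x_n)$, the last coordinate vector is
$E_n$, and $H=\{x\in\bbR^n: x_n\geq0\}$. A convex body is a compact convex set
$K$ with interior points, and $h_K(x)=\max_{a\in K}\ip{a}{x}$ is its support
function. We call $K$ unconditional if it is invariant under all changes of
sign of the coordinates.

A smooth, compact, connected hypersurface $\Sigma$, properly embedded in $H$,
is capillary if its outer unit normal $\nu$ satisfies $\ip{\nu}{E_n}=c$ along
$\partial\Sigma\subset\partial H$. It is strictly convex if its second
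fundamental form is positive definite and the region $\wh\Sigma$ between
$\Sigma$ and $\partial H$ is a convex body. The model is the spherical cap
$\cC_\theta=\{\zeta\in H:|\zeta+cE_n|=1\}$, for which
\begin{equation}\label{eq:cap}
\hC=\{z\in H:\ |z|^2+2cz_n\leq\sin^2\theta\}.
\end{equation}
Throughout, a point $\zeta\in\cC_\theta$ is paired with its outer unit normal
\[
x=\zeta+cE_n\in\bbS^{n-1}_\theta:=\{x\in\bbS^{n-1}:x_n\geq c\},
\]
and we write
\[
\ell(\zeta)=\ip{\zeta}{x}=\sin^2\theta-c\zeta_n=1-cx_n>0.
\]

We say that a set $\Omega\subset H$ is \emph{horizontally even} if it is
invariant under $(a',a_n)\mapsto(-a',a_n)$, and \emph{horizontally
unconditional} if it is invariant under all changes of sign of
$a_1,\ldots,a_{n-1}$. A strictly convex capillary hypersurface $\Sigma$ is
called even, respectively unconditional, if its capillary support function
$s_\Sigma(\zeta)=h_{\wh\Sigma}(x)$ has the corresponding symmetry. Since
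$\Sigma$ consists of the points $\bar\nabla s_\Sigma+s_\Sigma\,x$, where
$\bar\nabla$ is the spherical gradient, the body $\wh\Sigma$ then has that
symmetry too.

A horizontally even convex body $\Omega\subset H$ has an interior point on the
positive $x_n$-axis. Thus, for some $\varepsilon>0$,
\begin{equation}\label{eq:positive}
h_\Omega(y)\geq\varepsilon|y|\quad\forall y\in H.
\end{equation}
Following Mei, Wang and Weng \cite{MWW25}, its \emph{capillary polar body} is
the compact set
\[
\Omega^*=\{r\zeta:\ \zeta\in\cC_\theta,\ r\geq0,\ r\,h_\Omega(x)\leq\ell(\zeta)\}.
\]
For $\Omega=\wh\Sigma$ this set is denoted by $\wh{\Sigma^*}$. The map
$(r,\zeta)\mapsto r\zeta$ is a bijection from $(0,\infty)\times\cC_\theta$ onto
$H\setminus\{0\}$, with Jacobian $r^{n-1}\ip{\zeta}{x}=r^{n-1}\ell(\zeta)$.
Integrating in $r$ gives
\begin{equation}\label{eq:volume}
\vol(\Omega^*)=\frac1n\int_{\bbS^{n-1}_\theta}
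\frac{(1-cx_n)^{n+1}}{h_\Omega^n(x)}\,d\sigma(x),
\end{equation}
where $\sigma$ is the surface measure of the sphere.

The following conjecture comes from \cite{MWW25}; we state it in the form
considered in \cite{CHI25}.

\begin{conj}
Every even, smooth, strictly convex capillary hypersurface $\Sigma$ satisfies
\begin{equation}\label{eq:conj}
\vol(\wh\Sigma)\vol(\wh{\Sigma^*})\leq\vol(\hC)^2,
\end{equation}
with equality exactly when $\Sigma=\lambda\cC_\theta$ for some $\lambda>0$.
\end{conj}

It is modeled on the classical Blaschke--Santal\'o inequality \cite{San49}
(see also \cite{MP90}): if $L\subset\bbR^m$ is an origin-symmetric convex
body, $L^\circ=\{y:h_L(y)\leq1\}$ is its polar, and $\omega_m$ is the volume of
the unit ball of $\bbR^m$, then
\begin{equation}\label{eq:BS}
\vol_m(L)\vol_m(L^\circ)\leq\omega_m^2.
\end{equation}

Cabezas-Moreno, Hu and Ivaki \cite{CHI25} settled the unconditional case of
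the conjecture, and showed that no finite upper bound exists for obtuse
contact angles. Our purpose is to give a simpler proof of their main result,
\cite[Thm.~1.1]{CHI25}. The statement below adds to it the equality cases of
\eqref{eq:main} for arbitrary $K$.

\begin{thm}\label{thm:1}
Let $\theta\in(0,\frac{\pi}{2})$. Every unconditional convex body
$K\subset\bbR^n$ satisfies
\begin{equation}\label{eq:main}
\frac{\vol(K)}{2n}\int_{\bbS^{n-1}_\theta}
\frac{(1-\cos\theta\,x_n)^{n+1}}{h_K^n(x)}\,d\sigma(x)\leq\vol(\hC)^2,
\end{equation}
with equality exactly when $K\cap H=\lambda\hC$ for some $\lambda>0$. Every
unconditional, smooth, strictly convex capillary hypersurface $\Sigma$
satisfies \eqref{eq:conj}, with equality exactly when
$\Sigma=\lambda\cC_\theta$ for some $\lambda>0$.
\end{thm}

The proof in \cite{CHI25} works with $V=\frac12p^2$, where $p$ is the gauge of
the union of $\hC$ and its mirror image. It shows by a Hessian computation
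that $V(\sqrt{x})$ is concave, computes the Monge--Amp\`ere measure of the
Legendre transform of $V$, and determines the range of $DV$. A functional
inequality is then obtained as in \cite{CKLR24} and converted back to
volumes. The equality cases require Dubuc's characterization \cite{Dub77} of
equality in the Pr\'ekopa--Leindler inequality, and a lemma on linear images
of the cap.

We use none of these steps. The identity \eqref{eq:square} below shows
directly that coordinatewise geometric means of points of $\Omega$ and
$\Omega^*$ lie in $\hC$. This is a counterpart, for sets, of the estimate
$\ip{a}{DV(b)}\geq2V(\sqrt{ab})$ in \cite{CHI25,CKLR24}. The square in the same
identity decides the equality cases. We retain from \cite{CHI25} the use of
the Pr\'ekopa--Leindler inequality in logarithmic coordinates, which is the
only result we quote in proving Theorem~\ref{thm:1}. That device is classical;
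see \cite{Bal86,FM07} for its use in Santal\'o-type inequalities, and
\cite{Uhr94,BL95} for geometric means of sets.

A few more lines, now using \eqref{eq:BS} in dimension $n-1$, give the even
case, which was left open in \cite{CHI25}.

\begin{thm}\label{thm:2}
Let $\theta\in(0,\frac{\pi}{2})$. Every horizontally even convex body
$\Omega\subset H$ satisfies
\begin{equation}\label{eq:even}
\vol(\Omega)\vol(\Omega^*)\leq\vol(\hC)^2,
\end{equation}
with equality exactly when $\Omega=\lambda\hC$ for some $\lambda>0$. In
particular, the conjecture is true.
\end{thm}

\section{First case: Unconditional bodies}

\subsection{Bounding the volume product}
Let $\Omega\subset H$ be a horizontally even convex body. For $b\in H$ put
\[
\varphi(b)=\max_{a\in\Omega}\left(\ip{a}{b}+2c\sqrt{a_nb_n}\right),
\qquad M=\{b\in H:\varphi(b)\leq\sin^2\theta\}.
\]
The function $\varphi$ is continuous and $\varphi\geq h_\Omega$, so $M$ is
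compact by \eqref{eq:positive}. (In the language of, e.g., \cite{KLR26}, $M$ is
a polar of $\Omega$ with respect to a cost.)

\begin{lemma}\label{lem:1}
We have $\Omega^*\subset M$.
\end{lemma}

\begin{proof}
Let $a\in\Omega$ and $b=r\zeta\in\Omega^*$. Since
$\ell(\zeta)=\sin^2\theta-c\zeta_n$ and $r\ip{a}{x}=\ip{a}{b}+cra_n$,
\begin{equation}\label{eq:square}
\sin^2\theta-\ip{a}{b}-2c\sqrt{a_nb_n}
=\bigl(\ell(\zeta)-r\ip{a}{x}\bigr)+c\bigl(\sqrt{ra_n}-\sqrt{\zeta_n}\bigr)^2.
\end{equation}
The first term on the right is non-negative by the definition of $\Omega^*$,
and the second because $c>0$.
\end{proof}

We quote the following from \cite{Pre71,Lei72}; see also
\cite[Sec.~7.1]{Sch14}.

\begin{theorem}[Pr\'ekopa--Leindler inequality]
If $f_0,f_1,f:\bbR^m\to[0,\infty)$ are integrable and
$f_0(t)f_1(u)\leq f(\frac{t+u}{2})^2$ for all $t,u\in\bbR^m$, then
$\int f_0\int f_1\leq(\int f)^2$.
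\end{theorem}

\begin{lemma}\label{lem:2}
If $\Omega$ is horizontally unconditional, then
\begin{equation}\label{eq:M}
\vol(\Omega)\vol(M)\leq\vol(\hC)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=(0,\infty)^n$. For $a\in\Omega\cap Q$ and $b\in M\cap Q$, the point
$z=(\sqrt{a_1b_1},\ldots,\sqrt{a_nb_n})$ satisfies
\[
|z|^2+2cz_n=\ip{a}{b}+2c\sqrt{a_nb_n}\leq\sin^2\theta,
\]
so $z\in\hC$ by \eqref{eq:cap}. Therefore the functions
\[
f_A(t)=\mathbf{1}_A(e^{t_1},\ldots,e^{t_n})\,e^{t_1+\cdots+t_n},
\qquad A\in\{\Omega,M,\hC\},
\]
satisfy $f_\Omega(t)f_M(u)\leq f_{\hC}(\frac{t+u}{2})^2$. All three sets are
horizontally unconditional, so $\int f_A=\vol(A\cap Q)=2^{1-n}\vol(A)$. Now
apply the Pr\'ekopa--Leindler inequality.
\end{proof}

The two lemmas already prove \eqref{eq:even} for horizontally unconditional
bodies.

\subsection{Equality}

\begin{lemma}\label{lem:3}
Let $\Omega\subset H$ be a horizontally even convex body satisfying
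\eqref{eq:M}. Then equality holds in \eqref{eq:even} if and only if
$\Omega=\lambda\hC$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
If $\Omega=\lambda\hC$, then $h_\Omega(x)=\lambda\ell(\zeta)$, so
$\Omega^*=\lambda^{-1}\hC$ and equality holds.

Conversely, assume equality and write $h=h_\Omega$. By Lemma~\ref{lem:1} and
\eqref{eq:M}, the set $M\setminus\Omega^*$ has volume zero. Take
$\zeta\in\cC_\theta$ with $\zeta_n>0$, and put $r=\ell(\zeta)/h(x)$. If
$\varphi(r\zeta)<\sin^2\theta$, then a small ball around $r'\zeta$, with $r'$
slightly larger than $r$, would lie in $M\setminus\Omega^*$. Hence
$\varphi(r\zeta)=\sin^2\theta$. Both terms on the right of \eqref{eq:square}
therefore vanish for some $a\in\Omega$, that is,
\begin{equation}\label{eq:contact}
\ip{a}{x}=h(x),\qquad \frac{a_n}{h(x)}=\frac{\zeta_n}{\ell(\zeta)}.
\end{equation}
The first relation says that the non-negative function $h-\ip{a}{\cdot}$
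vanishes at $x$, so $a_n=\partial_nh(x)$ whenever this derivative exists. The
function $g(y)=|y|-cy_n$ has $g(x)=\ell(\zeta)$ and $\partial_ng(x)=\zeta_n$.
Thus the second relation reads $\partial_n(h/g)(x)=0$. By homogeneity,
\[
\partial_n(h/g)=0\quad\text{at each point of $\{y_n>c|y|\}$ where
$\partial_nh$ exists.}
\]
This cone is the union of the vertical half-lines
$\{(y',t):t>|y'|\cot\theta\}$. On each of them $h/g$ is locally Lipschitz with
derivative zero almost everywhere, hence constant. Letting $t\to\infty$ in
$(h/g)(y',t)=(h/g)(y'/t,1)$ shows that the constant is always
$\lambda:=(h/g)(E_n)$. By continuity, $h(x)=\lambda\ell(\zeta)$ for all
$\zeta\in\cC_\theta$.

Consequently $\Omega^*=\lambda^{-1}\hC$, and the assumed equality gives
$\vol(\Omega)=\vol(\lambda\hC)$. Any point of $\Omega$ has the form $t\zeta$
with $t\geq0$, and $t\ell(\zeta)=\ip{t\zeta}{x}\leq h(x)=\lambda\ell(\zeta)$
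gives $t\leq\lambda$. So $\Omega\subset\lambda\hC$, and these two convex bodies
of equal volume coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Apply the three lemmas to the horizontally unconditional bodies
$\Omega=K\cap H$ and $\Omega=\wh\Sigma$. For the first,
$\vol(\Omega)=\frac12\vol(K)$ and $h_\Omega=h_K$ on $H$, so \eqref{eq:volume}
turns \eqref{eq:even} into \eqref{eq:main}. For the second, \eqref{eq:even} is
\eqref{eq:conj}.
\end{proof}

\section{Second case: Even bodies}

Unconditionality was used only in Lemma~\ref{lem:2}, and we now remove it by
slicing. Combining a Santal\'o inequality in one dimension less with the
one-dimensional Pr\'ekopa--Leindler inequality is a known technique; compare
\cite{Leh09}. Artstein-Avidan \cite{AA26} applies \eqref{eq:BS} to symmetric
horizontal sections in a problem on ordinary polarity.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
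By Lemmas~\ref{lem:1} and~\ref{lem:3}, it suffices to prove \eqref{eq:M}. For a
compact set $A\subset H$ and $t>0$, let
\[
A_t=\{a'\in\bbR^{n-1}:(a',t)\in A\},\qquad v_A(t)=\vol_{n-1}(A_t).
\]
We claim that
\begin{equation}\label{eq:slices}
v_\Omega(t)\,v_M(u)\leq v_{\hC}(\sqrt{tu})^2\quad\forall t,u>0.
\end{equation}
We may assume that the left-hand side is positive. Then $\Omega_t$ is an
origin-symmetric convex body in $\bbR^{n-1}$, and $M_u$ contains a non-zero
point. By the definition of $M$,
\[
\ip{a'}{b'}\leq R:=\sin^2\theta-tu-2c\sqrt{tu}
\quad\forall a'\in\Omega_t,\ b'\in M_u.
\]
It follows that $R>0$ and $M_u\subset R\,(\Omega_t)^\circ$, so \eqref{eq:BS}
gives
\[
v_\Omega(t)\,v_M(u)\leq R^{n-1}\omega_{n-1}^2.
\]
By \eqref{eq:cap}, the section of $\hC$ at height $\sqrt{tu}$ is a ball of
radius $\sqrt R$. This proves \eqref{eq:slices}.

In view of \eqref{eq:slices}, the Pr\'ekopa--Leindler inequality on $\bbR$
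applies to the three functions $\tau\mapsto e^\tau v_A(e^\tau)$, where
$A=\Omega,M,\hC$. Their integrals are the volumes of these sets, and
\eqref{eq:M} follows. Taking $\Omega=\wh\Sigma$ proves the conjecture.
\end{proof}

\end{document}
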